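\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\operatorname{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\FA}{\mathcal F_A}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Exponential sums with arbitrary multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha=a/r+\beta$ be a Dirichlet approximation of order
$N/(\log N)^3$, and let $B=\max\{1,N|\beta|\}$. For multiplicative $f$
bounded at the primes and in mean square, Robles proved that
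$\sum_{n\le N}f(n)\e(n\alpha)\ll N/\log N+N/\sqrt{\varphi(r)B}$.
We dispense with both hypotheses and find the best constant: uniformly in
$\alpha$,
\[
 \sup_{f\ \mathrm{multiplicative}}
 \frac{\big|\sum_{n\le N}f(n)\e(n\alpha)\big|^2}{\sum_{n\le N}|f(n)|^2}
 \sim\frac N{\log N}+\frac{N\,\Phi(N\beta)}{\varphi(r)},
\]
where $\Phi$ is explicit and $\Phi(0)=1$. An effective companion
inequality, also valid for every multiplicative function, extends the bound
of Robles to functions for which $|f(p)|^2$ is bounded only on average.
For the Montgomery-Vaughan class and for $1$-bounded functions, we determine
the largest value of the sum, up to a factor $1+o(1)$ and an error
$O(N/\log N)$, at every denominator and displacement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous literature and new results}

Let $\e(t)=\exp(2\pi it)$, and for an arithmetic function $f$ put
\[
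 S_f(x,\alpha)=\sum_{n\le x}f(n)\e(n\alpha),\qquad
 E_f(x)=\sum_{n\le x}|f(n)|^2.
\]
Multiplicative functions are complex valued and have $f(1)=1$. Let $N\ge3$,
$L=\log N$ and $Q_0=N/L^3$. Once $Q_0\ge1$, every real $\alpha$ has a
representation
\begin{equation}\label{eq:approx}
 \alpha=\frac ar+\beta,\qquad(a,r)=1,\qquad1\le r\le Q_0,\qquad
 |\beta|\le\frac1{rQ_0}.
\end{equation}
We set $\xi=N\beta$ and $B=\max\{1,|\xi|\}$.

Daboussi and Delange \cite{DD} showed that $S_f(N,\alpha)=o(N)$ when
$\alpha$ is irrational and $f$ is multiplicative with $E_f(x)=O(x)$.
Montgomery and Vaughan \cite{MV} obtained a strong quantitative bound in the
smaller class $\FA$, $A\ge1$, of multiplicative functions with
\[
 |f(p)|\le A\quad\text{for all primes }p,\qquad
 E_f(x)\le A^2x\quad\text{for all }x\ge1.
\]
Bachman \cite{Bachman} refined it in the class $\mathcal B$ of
multiplicative functions with $|f|\le1$. Robles \cite[Theorem~1.1]{R1} then
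proved, with an effective constant, that \eqref{eq:approx} implies
\begin{equation}\label{eq:robles}
 |S_f(N,\alpha)|\ll_A\frac NL+\frac N{\sqrt{\varphi(r)B}}
 \qquad(f\in\FA).
\end{equation}

Two later papers address conjectures stated in \cite{dBG,GL}. Robles
\cite[Theorems~1.2 and~1.4]{R2} replaced $\varphi(r)$ by $r$ for bounded
$f$, and gave a sequence of moduli showing that this is impossible in $\FA$
for $A>1$. Gou \cite[Theorem~1.1]{Gou} obtained the bound
$(4/\sqrt6+o(1))N/\sqrt r+O(N/L)$ for $f\in\mathcal B$ and
$|\beta|\le1/(rN)$, with $1$ in place of $4/\sqrt6$ for completely
multiplicative $f$. In another direction, Jiang, L\"u and Wang \cite{JLW}
allow unbounded values $f(p)$ in the Montgomery-Vaughan estimate, under
mean-square conditions and a sieve hypothesis on the values of $f$ at pairs
of primes.

Our main result assumes nothing but multiplicativity. Define
\begin{equation}\label{eq:M}
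 \begin{gathered}
 M(z)=\int_0^1u^{z-1/2}\e(\xi u)\,du,\\
 \Phi(\xi)=\sup_{\re z>0}2(\re z)|M(z)|^2,\qquad
 \Psi(\xi)=\sup_{\re z=1/2}|M(z)|.
 \end{gathered}
\end{equation}
Both functions are at most $1$ and equal $1$ at $\xi=0$. Both have order
$B^{-1/2}$, by Lemma~\ref{lem:M}.

\begin{theorem}\label{thm:main}
As $N\to\infty$, uniformly subject to \eqref{eq:approx},
\begin{equation}\label{eq:main}
 \sup_f\frac{|S_f(N,\alpha)|^2}{E_f(N)}
 =(1+o(1))\Big(\frac N{\log N}+\frac{N\,\Phi(N\beta)}{\varphi(r)}\Big),
\end{equation}
where $f$ runs over all multiplicative functions.
\end{theorem}

The term $N/\log N$ comes from integers with a very large prime factor. The
next inequality isolates them. Let $P^+(n)$ be the largest prime factor of
$n$, with $P^+(1)=1$, and put
\[
 E_f^\sharp(N)=\sum_{n\le N}|f(n)|^2\Big(\frac{P^+(n)}N\Big)^{1/40},
 \qquad\kappa=1+\frac{\log E_f(N)}{\log N}.
\]

\begin{theorem}\label{thm:eff}
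For every multiplicative $f$, under \eqref{eq:approx},
\begin{equation}\label{eq:eff}
 |S_f(N,\alpha)|^2\ll\frac NL\,E_f^\sharp(N)
 +\kappa\Big(\frac1{L^2}+\frac1{\varphi(r)B}\Big)NE_f(N),
\end{equation}
with an absolute and effective constant.
\end{theorem}

\begin{corollary}\label{cor}
Let $1\le A\le N$, and let $f$ be multiplicative with $E_f(x)\le A^2x$ for
$1\le x\le N$. Under \eqref{eq:approx},
\begin{equation}\label{eq:cor1}
 |S_f(N,\alpha)|\ll\frac{AN}{\sqrt{\log N}}+\frac{AN}{\sqrt{\varphi(r)B}}.
\end{equation}
If also $\sum_{p\le x}|f(p)|^2\log p\le K^2x$ for $1\le x\le N$, where
$K\ge1$, then
\begin{equation}\label{eq:cor2}
 |S_f(N,\alpha)|\ll\frac{AKN}{\log N}+\frac{AN}{\sqrt{\varphi(r)B}}.
\end{equation}
If $|\alpha-a_0/q|\le q^{-2}$, $(a_0,q)=1$ and $3\le R\le q\le N/R$, both
bounds hold with second term $AN\sqrt{\log\log(3R)/R}$. All the constants
are absolute and effective.
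\end{corollary}

The method also gives the exact form of the second term in
\eqref{eq:robles}. Put $c(r)=\prod_{p\le3,\ p\Vert r}2/\sqrt p$.

\begin{theorem}\label{thm:classes}
Fix $A>1$. As $N\to\infty$, uniformly subject to \eqref{eq:approx},
\begin{align}
 \sup_{f\in\FA}|S_f(N,\alpha)|
 &=(A+o(1))\frac{N\,\Psi(N\beta)}{\sqrt{\varphi(r)}}
   +O_A\Big(\frac NL\Big),\label{eq:FA}\\
 \sup_{f\in\mathcal B}|S_f(N,\alpha)|
 &=(c(r)+o(1))\frac{N\,\Psi(N\beta)}{\sqrt r}
   +O\Big(\frac NL\Big).\label{eq:B}
\end{align}
\end{theorem}

\subsection{Comparison with the earlier bounds}

A function in $\FA$ satisfies the hypotheses of \eqref{eq:cor2} with
$K\ll A$. Thus Corollary~\ref{cor} contains \eqref{eq:robles}, including
its effectivity, and it needs no prime-pair hypothesis of the kind used in
\cite{JLW}. The bound \eqref{eq:cor1} is a quantitative form of the
Daboussi-Delange theorem under its original hypothesis. Both terms of
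\eqref{eq:cor1} and \eqref{eq:cor2} are needed; see
Section~\ref{sec:sharp}.

Since $c(r)\le4/\sqrt6$, formula \eqref{eq:B} contains
\cite[Theorem~1.2]{R2} for $\mathcal B$ and, for $r\le Q_0$, Gou's bound
with the constant $4/\sqrt6$. It also supplies the best constant at each
individual $r$ and $\beta$. Formula \eqref{eq:FA} does the same in $\FA$.

Without a growth condition the displacement exponent changes. In
\eqref{eq:main} the size of $|S_f|$ decays like $B^{-1/4}$, against
$B^{-1/2}$ in \eqref{eq:robles}. The functions responsible grow like
$n^\sigma$ with $\sigma\asymp\sqrt B$. In particular, the case $r=1$,
$B=\sqrt L$ shows that $\kappa$ cannot be deleted from \eqref{eq:eff}.

\subsection{Overview of the proof}

We start from the logarithmic identity of \cite{MV}, with a weight that
removes the small primes. As in \cite{Bachman,R1}, we apply Cauchy-Schwarz
in the prime variable, but we first divide each inner sum by its own
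$\ell^2$ norm. Multiplicativity then reassembles the factor containing
$f(p)$ into $E_f(N)\log N$, so no bound for $f(p)$ is required.

The minor arcs and the largest primes are handled by the prime-pair sieve,
as in \cite{MV}, here applied to a matrix that does not involve $f$. On the
major arcs we pass from primes to an integral. For this we use
Brun-Titchmarsh, following \cite{R1}, or Siegel-Walfisz, following
\cite{Bachman}. The result is a convolution in the variable $\log n$, which
Plancherel's theorem controls in the spirit of Hal\'asz \cite{Halasz}. The
Carleson-Hunt theorem used in \cite{R1,R2} is not needed.

The constant in \eqref{eq:main} requires a second use of multiplicativity.
We take it from the dual Tur\'an-Kubilius inequality, a tool developed by
Elliott \cite{Elliott}. It shows that the local averages of $f$ form an
approximate eigenvector of all dilations, and a stability lemma then places
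them near a single power of $n$.

\subsection{Notation}

The letters $p,p'$ denote primes. For real $t$, $\|t\|$ is the distance to
the nearest integer. For vectors and functions, $\|\cdot\|$ is the Euclidean
or $L^2$ norm. Implied constants depend only on their subscripts. The symbol
$o(1)$ refers to $N\to\infty$. It is uniform in $f$ and $\alpha$, but may
depend on parameters declared fixed. We assume that $N$ is large, since
otherwise $|S_f|^2\le NE_f(N)$ suffices. We write
\[
 Y=\exp(L^{1/3}),\qquad Z=\exp(L^{1/2}),\qquad
 \Phi=\Phi(\xi),\qquad\Psi=\Psi(\xi).
\]

\subsection{Organization of the paper}

Sections~\ref{sec:prelim}-\ref{sec:hardy} contain the classical inputs, the
logarithmic identity and the analytic lemmas. Section~\ref{sec:blocks}
estimates the sums over primes, and Section~\ref{sec:rigid} obtains the
constant $\Phi$. The upper bounds are assembled in
Section~\ref{sec:proofs}, and the matching examples are constructed in
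Section~\ref{sec:sharp}.

\section{Preliminaries and imported estimates}\label{sec:prelim}

We use the estimates of Chebyshev and Mertens, the bounds
$n/\varphi(n)\ll\log\log(3n)$ and $\sum_{h\le H}(h/\varphi(h))^2\ll H$, and
the following classical results. For (i)-(iii), whose constants are
effective, see \cite[Chapter~3]{MVbook}. For (iv) and (v) see
\cite[Chapters~22 and~25]{Dav}.

\begin{proposition}\label{prop:inputs}
Let $(b,s)=1$ and $x,y\ge2$.
\begin{enumerate}
\item[(i)] \textup{(Brun-Titchmarsh)} An interval of length $H\ge2s$
contains $\ll H/(\varphi(s)\log(H/s))$ primes $p\equiv b\pmod s$.
\item[(ii)] For $h\ge1$, an interval of length $H\ge2$ contains
$\ll(h/\varphi(h))H/(\log H)^2$ primes $p$ with $p+h$ prime.
\item[(iii)] There are $\ll x/\log y$ integers $1<n\le x$ with no prime
factor up to $y$.
\item[(iv)] \textup{(Siegel-Walfisz)} For every $C>0$,
$\sum_{p\le x,\ p\equiv b\,(s)}\log p=x/\varphi(s)+O_C(x/(\log x)^C)$.
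\item[(v)] \textup{(Vinogradov)} If $|\theta-b/s|\le s^{-2}$, then
\[
 \sum_{p\le x}\e(p\theta)\log p\ll(xs^{-1/2}+x^{4/5}+\sqrt{xs})(\log x)^4.
\]
\end{enumerate}
\end{proposition}

By (iv), uniformly for $P\ge Y$, $s\le L^{10}$, $(b,s)=1$ and
$L^{-31}\le\eta\le1$,
\begin{equation}\label{eq:mass}
 \frac{\varphi(s)}\eta
 \sum_{\substack{e^{-\eta}P<p\le P\\p\equiv b\ (s)}}\frac{\log p}p=1+o(1).
\end{equation}
Let $C_0=C_0(N)$ be the supremum of the left side over these parameters.
Then $C_0=1+o(1)$, while (i) gives $C_0\ll1$ effectively.

\begin{lemma}\label{lem:M}
We have $M(z)\ll B^{-1/2}$ for $\re z\ge0$, and
$\Phi\asymp\Psi\asymp B^{-1/2}$. Both suprema in \eqref{eq:M} are attained
at points with $|z|\ll B^{3/2}$. For $\Phi$ such a point has
$\re z\asymp\sqrt B$.
\end{lemma}

\begin{proof}
For real $\tau$ and $y>0$,
\[
 \int_0^yu^{-1/2+i\tau}\e(u)\,du
 =2\int_0^{\sqrt y}\exp\big(i(2\pi v^2+2\tau\log v)\big)\,dv\ll1
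\]
by van der Corput's tests. Indeed, if $\tau\le0$ the second derivative of
the phase is at least $4\pi$. If $\tau>0$ the first derivative is at least
$4\pi$ for $v\ge1$ and has at most two monotone pieces. Rescaling, and
integrating by parts against the monotone factor $u^\sigma$, we get
$M(z)\ll|\xi|^{-1/2}$ for $\sigma=\re z\ge0$. Also
$|M(z)|\le1/(\sigma+1/2)$. Hence $M(z)\ll B^{-1/2}$ and
\begin{equation}\label{eq:Mupper}
 2\sigma|M(z)|^2\ll\min\{\sigma/B,1/\sigma\}\le B^{-1/2}.
\end{equation}
For $s=4\sqrt B$ and $z=s-\frac12-2\pi i\xi$ we have
\[
 |M(z)|=\Big|\int_0^\infty e^{-sv}\e\big(\xi(e^{-v}-1+v)\big)\,dv\Big|
 \ge\frac1s-\frac{2\pi B}{s^3}\ge\frac1{2s}.
\]
This gives $\Phi\gg B^{-1/2}$, and also $\Psi\gg B^{-1/2}$ by the maximum
principle in $\re z\ge1/2$. The remaining assertions follow from
\eqref{eq:Mupper} and the bound $M(z)\ll B/|z+1/2|$, which comes from one
integration by parts.
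\end{proof}

It is convenient to work with the best rational approximation. Put
\[
 D=\min_{s\ge1}\max\{s,N\|s\alpha\|\},\qquad D_0=\min\{D,L^{10}\}.
\]
Thus $D$ is the least value of $r'B'$ over reduced fractions $a'/r'$, where
$B'=\max\{1,N|\alpha-a'/r'|\}$. If $a'/r'\ne a/r$, then \eqref{eq:approx}
gives
\[
 1\le rr'|\beta|+rr'B'/N\le r'B'(Q_0^{-1}+L^{-3})\le2r'B'/L^3.
\]
So if $a/r$ is not a minimizer, then $rB\ge D\ge L^3/2$. In that case both
$a/r$ and the minimizer satisfy $1/(\varphi(r)B)\ll L^{-2}$ and
$\Phi/\varphi(r)\ll(rB)^{-1/2}=o(1/L)$, and the terms involving $r$ in the
three theorems are negligible. \emph{In proving these theorems we may
therefore replace \eqref{eq:approx} by the assumption that $(a,r)=1$ and
$rB=D$.}

Dirichlet's theorem gives a reduced fraction $a_1/q_1$ with $q_1\le2N/D$
and $N|q_1\alpha-a_1|\le D/2$. By the definition of $D$,
\begin{equation}\label{eq:q1}
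 D\le q_1\le2N/D,\qquad|\alpha-a_1/q_1|\le q_1^{-2}.
\end{equation}

\begin{lemma}\label{lem:top}
Fix an integer $k\ge1$. If $D\ge\sqrt L$, then uniformly in
$c_1,\dots,c_k\in\C$,
\[
 \sum_{N/(k+1)<p\le N/k}\Big|\sum_{m\le k}c_m\e(pm\alpha)\Big|^2\log p
 =(1+o(1))\frac N{k(k+1)}\sum_{m\le k}|c_m|^2.
\]
\end{lemma}

\begin{proof}
On expanding the square, it suffices to show that
$\sum_{p\le y}\e(ph\alpha)\log p=o(N)$ for $y\le N$ and $1\le h<k$. Write
$h\alpha=b/s+\theta$ with $(b,s)=1$, $s\le N/L^{20}$ and
$|\theta|\le L^{20}/(sN)$. If $s>L^{20}$, use
Proposition~\ref{prop:inputs}(v). Otherwise (iv) and partial summation show
that the sum is
\[
 \frac{\mu(s)}{\varphi(s)}\int_0^y\e(\theta u)\,du+o(N)
 \ll\frac N{\varphi(s)\max\{1,N|\theta|\}}+o(N).
\]
This is $o(N)$, because $hs\max\{1,N|\theta|\}\ge D\to\infty$.
\end{proof}

\section{The logarithmic identity and small primes}\label{sec:log}

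Let $f$ be any multiplicative function. Define
\[
 \ell(n)=\sum_{p^j\Vert n,\ p\le Y}j\log p,\qquad
 w(n)=\Big(1+\frac{\ell(n)}L\Big)\ind_{\ell(n)\le\sqrt L},\qquad g=fw.
\]
Then $g(1)=1$, $|g|\le(1+L^{-1/2})|f|$, and
\begin{equation}\label{eq:mult}
 g(pm)=f(p)g(m)\qquad(p>Y,\ p\nmid m).
\end{equation}
Write $E=E_g$, and for $Y<p\le N$ put
\[
 E_p(x)=\sum_{\substack{m\le x\\p\nmid m}}|g(m)|^2,\qquad
 G_p=\sum_{\substack{m\le N/p\\p\nmid m}}g(m)\e(pm\alpha),\qquad
 \rho_p=\frac{|G_p|^2}{(N/p)E_p(N/p)}\le1.
\]

\begin{lemma}\label{lem:log}
We have
\begin{equation}\label{eq:log}
 L\,S_f(N,\alpha)=\sum_{Y<p\le N}f(p)G_p\log p+O\big(\sqrt{NE_f(N)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=1/\log Y$. The function $e^{\delta\ell(n)}$ is the Dirichlet
convolution of $1$ with a nonnegative multiplicative function. Its sum over
$n\le x$ is therefore at most
$x\prod_{p\le Y}(1-p^{-1})(1-p^{\delta-1})^{-1}\ll x$. Hence
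\begin{equation}\label{eq:rankin}
 \#\{n\le x:\ell(n)>\sqrt L\}\ll x\exp(-L^{1/6})\qquad(x\ge1).
\end{equation}
Put $\lambda(n)=\sum_{p\Vert n,\ p>Y}\log p$. By \eqref{eq:mult}, the sum
over $p$ in \eqref{eq:log} equals
$\sum_{n\le N}f(n)w(n)\lambda(n)\e(n\alpha)$. Suppose that
$\ell(n)\le\sqrt L$ and that $p^2\nmid n$ for all $p>Y$. Then
$\lambda(n)=L-\ell(n)-\log(N/n)$, and so
\[
 w(n)\lambda(n)-L=-\ell(n)^2/L-w(n)\log(N/n)\ll1+\log(N/n).
\]
There are $O(N/L^2)$ other integers $n\le N$, and for them the left side is
$O(L)$. Thus $\sum_{n\le N}|w(n)\lambda(n)-L|^2\ll N$, and Cauchy-Schwarz
finishes the proof.
\end{proof}

For a nonempty set $\mathcal P$ of primes in $(Y,N]$, Cauchy-Schwarz gives
\begin{equation}\label{eq:CS}
 \Big|\sum_{p\in\mathcal P}f(p)G_p\log p\Big|^2
 \le N\,\Delta(\mathcal P)\sum_{p\in\mathcal P}\rho_p\frac{\log p}p,
\end{equation}
where, by \eqref{eq:mult} and $\sum_{p\mid n}\log p\le L$,
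\begin{equation}\label{eq:Delta}
 \Delta(\mathcal P):=\sum_{p\in\mathcal P}|f(p)|^2E_p(N/p)\log p
 \le L\sum_{\substack{n\le N\\P^+(n)\ge\min\mathcal P}}|g(n)|^2\le LE(N).
\end{equation}
It remains to estimate
\[
 \Sigma(X_1,X_2)=\sum_{\substack{Y<p\le N\\X_1\le N/p<X_2}}
 \rho_p\frac{\log p}p.
\]

\section{Estimates for a convolution operator}\label{sec:hardy}

For $F:\R\to\C^r$ square integrable on each half-line $(-\infty,t]$, put
\[
 \HH F(t)=\int_0^\infty e^{-v/2}\e(\xi e^{-v})F(t-v)\,dv,\qquad
 V(t)=\int_{-\infty}^t\|F(s)\|^2\,ds.
\]
The kernel has Laplace transform $M(z)$. Plancherel's theorem on the lines
$\re z=0$ and $\re z=1/2$, together with Lemma~\ref{lem:M}, gives
\begin{equation}\label{eq:planch}
 \int_\R\|\HH F\|^2\ll\frac1B\int_\R\|F\|^2,\qquad
 \int_\R\|\HH F(t)\|^2e^{-t}\,dt\le\Psi^2\int_\R\|F(t)\|^2e^{-t}\,dt.
\end{equation}
Since $\HH F(t)$ depends only on the values of $F$ up to $t$, both
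inequalities remain true with $\R$ replaced by a half-line $(-\infty,t_0]$.
We read $\|\HH F\|^2/V$ as $0$ where $V=0$.

\begin{lemma}\label{lem:steep}
Let $0<\eps\le1$, $\gamma=\eps/\sqrt B$ and $t_0\ge1$. Let $\mathcal S$ be
the set of $t\in[0,t_0]$ with $V(t-\gamma)\le\eps^2V(t)$. Then
\[
 \int_{\mathcal S}\frac{\|\HH F(t)\|^2}{V(t)}\,dt\ll\frac{\eps t_0}{\sqrt B}.
\]
For $\eps=1$ the set $\mathcal S$ is all of $[0,t_0]$.
\end{lemma}

\begin{proof}
Cover $[0,t_0]$ by $O(t_0/\gamma)$ intervals $I=[u,u+\gamma]$. Given $I$,
write $F=F_1+F_2$ with $F_1=F\ind_{(-\infty,u-\gamma]}$. For $t\in I$,
Cauchy-Schwarz gives $\|\HH F_2(t)\|^2\le2\gamma V(t)$. For
$t\in I\cap\mathcal S$ we have $\int\|F_1\|^2\le V(t-\gamma)\le\eps^2V(t)$.
By \eqref{eq:planch}, the set $I\cap\mathcal S$ therefore contributes
$\ll\gamma^2+\eps^2/B=2\gamma^2$. Now sum over $I$.
\end{proof}

On $L^2((0,\infty);\C^r)$, let $\mathsf T_\tau u(v)=u(v+\tau)$ for
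$\tau\ge0$. These operators are contractions.

\begin{lemma}\label{lem:stable}
Let $\|u\|=1$, and suppose that $\mathsf T_\tau u$ lies within $\delta$ of
a scalar multiple of $u$ for every $\tau\ge0$. Then there are
$\mathbf c\in\C^r$ and $z$ with $\re z>0$ such that $u$ lies within
$O(\delta)$ of $v\mapsto\mathbf ce^{-zv}$. The constant does not depend on
$r$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. The nearest multiple is
$\lambda(\tau)u$, where $\lambda(\tau)=\langle\mathsf T_\tau u,u\rangle$.
Hypothesis and conclusion are unchanged by norm-preserving dilations of
$u$, and by multiplying $u(v)$ by $e^{i\theta v}$. After a dilation,
$\|\mathsf T_1u\|=1/2$. Then $1/2-\delta\le|\lambda|\le1$ on $[0,1]$. Also
$|\lambda(\tau+\tau')-\lambda(\tau)\lambda(\tau')|\le\delta$. With
$\lambda_0=\lambda\ind_{[0,1]}$, Plancherel's theorem gives
\[
 \max_{\theta\in\R}\Big|\int_0^1\lambda(\tau)e^{i\theta\tau}\,d\tau\Big|
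 \ge|\langle\lambda_0*\lambda_0,\lambda_0\rangle|
 \ge\tfrac12\big((\tfrac12-\delta)^2-\delta\big)\ge\tfrac1{10}.
\]
Multiplying $u$ by $e^{i\theta v}$ multiplies $\lambda(\tau)$ by
$e^{i\theta\tau}$. So we may assume that $m=\int_0^1\lambda$ has
$|m|\ge1/10$.

Put $y=m^{-1}\int_0^1\mathsf T_\tau u\,d\tau$. Then $\|y-u\|\le10\delta$,
the function $y$ is locally absolutely continuous, and
\[
 y'=(\mathsf T_1u-u)/m=-zy+b,\qquad
 z=(1-\lambda(1))/m,\qquad|z|\le20,\qquad\|b\|\ll\delta.
\]
Solving this equation over $[v,v+1]$ gives
$\|\mathsf T_1y-e^{-z}y\|\ll\delta$. Hence $|e^{-z}|=1/2+O(\delta)$, and
$\re z\ge1/2$. Solving it over $[0,v]$ gives
\[
 y(v)=y(0)e^{-zv}+\int_0^ve^{-z(v-s)}b(s)\,ds.
\]
By Young's inequality the last term has norm at most $2\|b\|$.
\end{proof}

\section{Effective prime-block estimates}\label{sec:blocks}

For $L^{-30}\le\eta\le1$ and $1\le x\le N/Y$, put
\[
 I(x)=(e^{-\eta}N/x,\,N/x],\qquad
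 Q(x)=\frac1{\eta x}\sum_{p\in I(x)}\frac{\log p}p\,|S_g(x,p\alpha)|^2.
\]
If $p>Y$ lies in $I(x)$, then $0\le N/p-x\le\eta N/p$. Applying
Cauchy-Schwarz to the multiples of $p$ up to $x$, and to the terms with
$x<m\le N/p$, we obtain
\begin{equation}\label{eq:freeze}
 |G_p-S_g(x,p\alpha)|\le\sqrt{xE(x)/p}+\sqrt{(\eta N/p+1)E_p(N/p)}.
\end{equation}

\begin{lemma}\label{lem:freeze}
For $3\le X_1<X_2\le N/Y$,
\[
 \Sigma(X_1,X_2)^{1/2}\le\big(1+O(L^{-1})\big)
 \Big(\int_{e^{-\eta}X_1}^{X_2}\frac{Q(x)}{E(x)}\frac{dx}x\Big)^{1/2}
 +O\Big(\sqrt{(\eta+X_1^{-1})\log(2X_2/X_1)}\Big).
\]
\end{lemma}

\begin{proof}
Consider the pairs $(p,x)$ with $p$ counted in $\Sigma(X_1,X_2)$ and
$p\in I(x)$, and give them the measure $\frac{\log p}{\eta p}\frac{dx}x$.
Each prime receives mass $(\log p)/p$. Thus $\Sigma(X_1,X_2)$ is the
integral of $\rho_p$, and the total mass is $\ll\log(2X_2/X_1)$.

An integer up to $N$ has at most $L$ prime factors exceeding $Y$. For each
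$x$, therefore, at most $L^2$ primes $p>Y$ have $E_p(x)<(1-1/L)E(x)$. These
pairs have mass at most $L^4/(\eta Y)\le\eta$, and on them we use
$\rho_p\le1$. For the other pairs $E_p(N/p)\ge(1-1/L)E(x)$, so
\eqref{eq:freeze} and $1/p\le\eta$ give
\[
 \sqrt{\rho_p}\le\big(1+O(L^{-1})\big)\frac{|S_g(x,p\alpha)|}{\sqrt{xE(x)}}
 +O\Big(\sqrt{\eta+X_1^{-1}}\Big).
\]
Minkowski's inequality gives the result.
\end{proof}

\begin{proposition}\label{prop:crude}
For $U\ge1$ we have $\Sigma(U,2U)\ll U^{-1/5}+D_0^{-1/5}$.
\end{proposition}

\begin{proof}
We first bound $Q(x)$. Put $P=N/x$, $H=\eta P$ and
$k(h)=\min\{1,1/(x\|h\alpha\|)\}$. The interval $I(x)$ has length at most
$H$. Moreover $H\ge L^{-30}Y$ and $\log H\asymp\log P$. Let $\mathsf M$ be
the matrix $(\e(pm\alpha))$ with $p\in I(x)$ and $m\le x$. Its operator norm
satisfies
\[
 Q(x)\ll\frac{\log P}{xH}\|\mathsf M\|^2E(x).
\]
We bound $\mathsf M\mathsf M^*$ by its Hilbert-Schmidt norm and use
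Proposition~\ref{prop:inputs}(ii). This gives
\[
 \|\mathsf M\|^4\ll x^2H+\frac{x^2H}{(\log P)^2}
 \sum_{h\le H}\frac h{\varphi(h)}k(h)^2
 \ll x^2H+\frac{x^2H^2}{(\log P)^2}
 \Big(\frac1H\sum_{h\le H}k(h)^4\Big)^{1/2}.
\]
By \eqref{eq:q1}, as $h$ runs over $\lceil q_1/2\rceil$ consecutive
integers, the points $h\alpha$ are $1/(2q_1)$-separated modulo $1$. Since
$xH=\eta N$, it follows that
\[
 \frac1H\sum_{h\le H}k(h)^4
 \ll\Big(\frac1{q_1}+\frac1H\Big)\Big(1+\frac{q_1}x\Big)
 \ll\frac1x+\frac1{\eta D_0}.
\]
As $(\log P)^2/H\le1/D_0$, we conclude that
$Q(x)\ll(1/x+1/(\eta D_0))^{1/4}E(x)$.

For $3\le U<N/Y$, insert this in Lemma~\ref{lem:freeze} with
$\eta=\min\{U,D_0\}^{-1/5}$, $X_1=U$ and $X_2=\min\{2U,N/Y\}$. For $U<3$
use $\rho_p\le1$. For $U\ge N/Y$ the sum is empty.
\end{proof}

For the rest of this section assume that
\begin{equation}\label{eq:major}
 D\le L^{10},\qquad L^{-30}\le\eta\le\frac1{2D^2},\qquad X=\frac r{\eta^3}.
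\end{equation}
We record the local averages of $g$ in the vector
$F=(F^j)_{j\bmod r}$, where
\[
 F^j(t)=\frac{\sqrt r}\eta e^{-t/2}\sum_{m\in W_j(t)}g(m),\qquad
 W_j(t)=\{m>r/\eta^2:\ m\equiv j\ (r),\ t-\eta<\log m\le t\}.
\]
Then $F(t)=0$ for $t\le0$. If $W_j(t)$ is nonempty, then $e^t>r/\eta^2$, so
$|W_j(t)|\le\eta e^t/r+1\le(1+\eta)\eta e^t/r$. Hence, for arbitrary
coefficients $g$,
\begin{equation}\label{eq:Fnorm}
 \|F(t)\|^2\le\frac{1+\eta}\eta\sum_{t-\eta<\log m\le t}|g(m)|^2,\qquad
 V(t)\le(1+\eta)E(e^t).
\end{equation}
For $v\in\C^r$ put $\widehat v(b)=r^{-1/2}\sum_j\e(bj/r)v^j$; this
transform is unitary. Let $\Pi$ be the orthogonal projection on $\C^r$ that
keeps the coefficients $\widehat v(b)$ with $(b,r)=1$. It commutes with
$\HH$. Finally, put
\[
 \mathcal J=\int_0^L\frac{\|\HH F(t)\|^2}{E(e^t)}\,dt.
\]

\begin{proposition}\label{prop:major}
Assume \eqref{eq:major}. For $X/3\le x\le N/Y$,
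\begin{equation}\label{eq:Qmajor}
 Q(x)^{1/2}\le\Big(\frac{C_0}{\varphi(r)}\Big)^{1/2}\|\Pi\HH F(\log x)\|
 +O\big(\sqrt{\eta E(x)}\big).
\end{equation}
Moreover $\mathcal J\ll\kappa L/B$, and
\begin{equation}\label{eq:Smajor}
 \Sigma(X,N/Y)^{1/2}\le\big(1+O(L^{-1})\big)
 \Big(\frac{C_0\mathcal J}{\varphi(r)}\Big)^{1/2}+O\big(\sqrt{\eta L}\big).
\end{equation}
\end{proposition}

\begin{proof}
With $t=\log x$, the definitions give
\[
 \HH F^j(t)=\sqrt{\frac rx}
 \sum_{\substack{r/\eta^2<m\le x\\m\equiv j\ (r)}}g(m)\cdot
 \frac1\eta\int_{\log m}^{\min\{\log m+\eta,\,t\}}\e(\xi e^s/x)\,ds.
\]
Let $p\in I(x)$. For $r/\eta^2<m\le e^{-\eta}x$, the factor following
$g(m)$ and the number $\e(pm\beta)$ are both $\e(\xi m/x)+O(\eta B)$. There
are $O(\eta x)$ other integers $m\le x$, because $x\ge X/3$. Since
$\eta^2B^2\le\eta$, Cauchy-Schwarz yields
\[
 x^{-1/2}S_g(x,p\alpha)=\widehat{\HH F(t)}(ap)+O\big(\sqrt{\eta E(x)}\big).
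\]
The primes in $I(x)$ do not divide $r$. Sorting them into residue classes
and using the definition of $C_0$, we get \eqref{eq:Qmajor}.
Lemma~\ref{lem:freeze} then gives \eqref{eq:Smajor}.

Finally, $E(1)=1$, so $[0,L]$ splits into $O(\kappa L)$ intervals on each of
which $2^k\le E(e^t)<2^{k+1}$ for some $k\ge0$. On such an interval
$V\le2^{k+2}$ by \eqref{eq:Fnorm}. Its contribution to $\mathcal J$ is thus
$O(1/B)$ by \eqref{eq:planch}.
\end{proof}

\section{Rigidity of the local averages}\label{sec:rigid}

In this section $D\le L^{10}$ and $\eta=L^{-30}$. Write $F_t(v)=F(t-v)$ for
$v>0$, so that $\|F_t\|^2=V(t)$ and $\mathsf T_\tau F_t=F_{t-\tau}$.

\begin{lemma}\label{lem:rigid}
Fix $\eps,\delta\in(0,1/2)$ and $T\ge1$, and let $N$ be large in terms of
them. Suppose that
\[
 L^{2/3}\le t\le L,\qquad V(t)\ge\eps E(e^t),\qquad V(t-T)\le\delta^2V(t).
\]
Then there are $\mathbf c\in\C^r$ and $z$ with $\re z>0$ such that
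\[
 \int_{-\infty}^t\|F(s)-\mathbf ce^{zs}\|^2\,ds\ll\delta^2V(t),
\]
with an absolute constant.
\end{lemma}

\begin{proof}
Abbreviate $V=V(t)$ and $E=E(e^t)$. By Lemma~\ref{lem:stable}, it suffices
to show that each $F_{t-\tau}$, $\tau\ge0$, is within $O(\delta\sqrt V)$ of
a multiple of $F_t$. For $\tau\ge T$ the zero multiple will do.

Put $\eta'=\eta/L$. If $|s-s'|\le\eta'$, then $W_j(s)$ and $W_j(s')$ differ
in $O(\eta'e^s/r)$ elements. Cauchy-Schwarz bounds $\|F(s)-F(s')\|^2$ by
$O(\eta'/\eta^2)$ times the sum of $|g(m)|^2$ over
$\bigcup_j(W_j(s)\cup W_j(s'))$. Integration gives
\begin{equation}\label{eq:cont}
 \|F_{t-\tau}-F_{t-\tau'}\|^2\ll E/L
 \qquad(\tau,\tau'\ge0,\ |\tau-\tau'|\le\eta').
\end{equation}
We may therefore assume that $\eta'<\tau<T$.

For $Y<p\le Z$ put $\varpi_p=(p-1)/p^2$. If $t-2T-1\le s\le t$, then
$W=W_j(s)$ is a progression of difference $r$ with at least $Z^2$ terms.
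On $W$, the functions $\varpi_p^{-1/2}(\ind_{p\Vert m}-\varpi_p)$ have
squared norms at most $|W|+O(Z)$ and mutual inner products $O(Z)$. Their
Gram matrix thus has norm $O(|W|)$, which gives the dual Tur\'an-Kubilius
inequality
\[
 \sum_{Y<p\le Z}\varpi_p\Big|\varpi_p^{-1}\sum_{m\in W,\ p\Vert m}g(m)
 -\sum_{m\in W}g(m)\Big|^2\ll|W|\sum_{m\in W}|g(m)|^2.
\]
Let $F[\mathcal C]$ be defined like $F$, with $m$ restricted by the
condition $\mathcal C$. Summing over $j$ and integrating over $s$, we get
\[
 \sum_{Y<p\le Z}\varpi_p\int_{t-2T-1}^t
 \big\|\varpi_p^{-1}F[p\Vert m](s)-F(s)\big\|^2\,ds\ll E.
\]
Call $p\in(Y,Z]$ \emph{good} if its integral is at most $E/\sqrt{\log L}$
and $E-E_p(e^t)\le E/L$. At most $L^2$ primes fail the second condition, so
the primes that are not good have reciprocal sum $O(\sqrt{\log L})$.

We claim that there are good primes $p<p'$ with
\begin{equation}\label{eq:pair}
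 p\equiv p'\pmod r,\qquad|\tau'-\tau|\le\eta',
 \qquad\text{where }\tau'=\log(p'/p).
\end{equation}
Take a reduced class $b$ modulo $r$ and an integer $k$ with
$L^{1/3}\le k\eta'\le\sqrt L-T-1$. Consider the primes in the class $b$
whose logarithm lies in $(k\eta',(k+1)\eta']$, and those whose logarithm
lies in the translate of this interval by $\tau$. By \eqref{eq:mass}, each
of the two sets has reciprocal sum $\gg1/(k\varphi(r))$. If the claim
failed, then for every $(b,k)$ one of them would contain no good prime. A
prime belongs to at most two of all these sets. The primes that are not
good would then have reciprocal sum $\gg\sum_k1/k\gg\log L$, a
contradiction.

Choose $p,p'$ as in \eqref{eq:pair}, and let $F^*=F[(m,pp')=1]$.
Multiplication by $p$ and by $p'$ induce the same permutation $\pi$ of the
coordinates of $\C^r$. By \eqref{eq:mult}, for $t-2T-1\le s\le t$,
\[
 F[p\Vert m,\ p'\nmid m](s)=f(p)p^{-1/2}\,\pi F^*(s-\log p).
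\]
Each $W$ contains $O(|W|/(pp'))$ multiples of $pp'$, so Cauchy-Schwarz gives
\[
 \int_{t-2T-1}^t\big\|\varpi_p^{-1}F[p\Vert m,\ p'\mid m](s)\big\|^2\,ds
 \ll\frac p{p'}\big(E-E_p(e^t)\big)\ll\frac{e^TE}L.
\]
Both statements remain true with $p$ and $p'$ exchanged. Put
$y(v)=\pi F^*(t-\log p'-v)$. Since $p$ and $p'$ are good and $E\le V/\eps$,
there are scalars $c,c'$ such that
\[
 F_t=c'y+o(\sqrt V),\qquad F_{t-\tau'}=cy+o(\sqrt V)
 \qquad\text{in }L^2(0,T).
\]
In this space $F_t$ has norm at least $\sqrt{3V/4}$, and $F_{t-\tau'}$ has
norm at most $\sqrt V$. Hence $c'\ne0$ and $|c/c'|\le2$. By
\eqref{eq:cont}, the function $F_{t-\tau}-(c/c')F_t$ has norm $o(\sqrt V)$
on $(0,T)$. On $(T,\infty)$ its norm is at most
$3\sqrt{V(t-T)}\le3\delta\sqrt V$, as required.
\end{proof}

\begin{proposition}\label{prop:J}
We have $\mathcal J\le(1+o(1))\Phi L$.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$, and put $\delta=\eps^3$, $T=\eps^{-7}$ and
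$\gamma=\eps/\sqrt B$. Let
\[
 \mathcal G=\{t\in[L^{2/3},L]:\ V(t)\ge\eps E(e^t),\ V(t-\gamma)>\eps^2V(t)\}.
\]
The complement of $\mathcal G$ contributes
$O(\eps L/\sqrt B)=O(\eps\Phi L)$ to $\mathcal J$. Indeed, in view of
\eqref{eq:Fnorm}, Lemma~\ref{lem:steep} with parameter $1$ covers the
points with $t<L^{2/3}$ or $V(t)<\eps E(e^t)$, and with parameter $\eps$ it
covers the rest.

To each $t\in\mathcal G$ we attach an interval $I=[t',t]\subset[0,L]$ with
\begin{equation}\label{eq:local}
 |I|\ge\gamma,\qquad
 \int_I\frac{\|\HH F\|^2}V\le(1+O(\eps))\Phi|I|.
\end{equation}
If $V(t-T)>\delta^2V(t)$, take $t'=t-T$. By \eqref{eq:planch} the integral
is $\ll\delta^{-2}/B\ll\eps\Phi T$.

Otherwise choose $t'$ with $V(t')=\eps^2V(t)$, so that $0<t'<t-\gamma$. By
Lemma~\ref{lem:rigid} we can write $F=F_1+F_2$ on $(-\infty,t]$, where
$F_1(s)=\mathbf ce^{zs}$ and $\int_{-\infty}^t\|F_2\|^2\ll\delta^2V(t)$.
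For $s\in I$ we have $V(s)\ge\eps^2V(t)$, and hence
\[
 \|\HH F_1(s)\|^2=2(\re z)|M(z)|^2\int_{-\infty}^s\|F_1\|^2
 \le(1+O(\delta/\eps))\Phi V(s).
\]
Also, by \eqref{eq:planch},
\[
 \int_I\frac{\|\HH F_2\|^2}V\ll\frac{\delta^2}{\eps^2B}
 =\frac{\eps^3\gamma}{\sqrt B}\ll\eps^3\Phi|I|.
\]
Minkowski's inequality proves \eqref{eq:local}.

Let $\mathcal K\subset\mathcal G$ be compact. Take the interval $[t',t]$
attached to its largest point, then the interval attached to the largest
point of $\mathcal K\cap[0,t']$, and so on. After finitely many steps,
$\mathcal K$ is covered by intervals in $[0,L]$ with disjoint interiors. By
\eqref{eq:local} and \eqref{eq:Fnorm}, it contributes at most
$(1+O(\eps))\Phi L$ to $\mathcal J$. By inner regularity the same holds for
$\mathcal G$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

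The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:classes} are
deferred to Section~\ref{sec:sharp}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By \eqref{eq:log}, \eqref{eq:CS} and \eqref{eq:Delta}, it suffices to show
that
\begin{equation}\label{eq:goal}
 \Sigma(1,N/Y)\le(1+o(1))\big(1+L\Phi/\varphi(r)\big).
\end{equation}
Fix a large integer $k$. If $D\ge\sqrt L$, Lemma~\ref{lem:top} gives
$\Sigma(1,k)=1-1/k+o(1)$. If $D>L^{10}$, Proposition~\ref{prop:crude} gives
$\Sigma(k,N/Y)\ll k^{-1/5}+1/L$, and \eqref{eq:goal} follows since $k$ is
arbitrary.

Let $D\le L^{10}$, and take $\eta=L^{-30}$ in \eqref{eq:major}.
Propositions~\ref{prop:major} and~\ref{prop:J} give
$\Sigma(X,N/Y)\le(1+o(1))L\Phi/\varphi(r)$; here the error in
\eqref{eq:Smajor} is absorbed because $\Phi/\varphi(r)\gg1/D$. If
$D\ge\sqrt L$, Proposition~\ref{prop:crude} gives
$\Sigma(k,X)\ll k^{-1/5}+L^{-1/10}\log L$. If $D<\sqrt L$, then trivially
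$\Sigma(1,X)\ll\log L=o(L\Phi/\varphi(r))$. In both cases we obtain
\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
If $D>L^{10}$, put $X=L^{10}$. Then $\Sigma(X,N/Y)\ll1/L$ by
Proposition~\ref{prop:crude}. If $D\le L^{10}$, take $\eta=1/(2D^2)$ in
\eqref{eq:major}. Then $X\le8D^7$, and Proposition~\ref{prop:major} gives
$\Sigma(X,N/Y)\ll\kappa L/(\varphi(r)B)$. In both cases \eqref{eq:CS} and
\eqref{eq:Delta} yield
\[
 \Big|\sum_{Y<p\le N/X}f(p)G_p\log p\Big|^2
 \ll\Big(1+\frac{\kappa L^2}{\varphi(r)B}\Big)NE_f(N).
\]
For $1\le U<X$, Proposition~\ref{prop:crude} gives
$\Sigma(U,2U)\ll U^{-1/35}$, again in both cases. If $\mathcal P$ is the set
of primes with $U\le N/p<\min\{2U,X\}$, then
$\Delta(\mathcal P)\ll LU^{1/40}E_f^\sharp(N)$ by \eqref{eq:Delta}. We apply
\eqref{eq:CS} and sum the resulting geometric series over $U=1,2,4,\dots$
to get
\[
 \sum_{N/X<p\le N}f(p)G_p\log p\ll\sqrt{NLE_f^\sharp(N)}.
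\]
Lemma~\ref{lem:log} now gives \eqref{eq:eff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\kappa\le4$, so \eqref{eq:cor1} follows from
$E_f^\sharp(N)\le E_f(N)$. Under the additional hypothesis, a dyadic
decomposition gives
\[
 E_f^\sharp(N)\le A^2N^{79/80}
 +A^2\sum_{\sqrt N<p\le N}|f(p)|^2(N/p)^{39/40}\ll A^2K^2N/L,
\]
and \eqref{eq:cor2} follows. For the last assertion we argue as in
\cite{R1}. Choose $a/r$ satisfying \eqref{eq:approx}. If $r<R/2$, then
$|\beta|\ge1/(rq)-1/q^2\ge1/(2rq)$. So $rB\ge R/2$ in every case, and
\[
 \frac1{\varphi(r)B}\ll\frac{\log\log(3rB)}{rB}\ll\frac{\log\log(3R)}R.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:classes}]
Let $f\in\FA$ with $A\ge1$; this includes $\mathcal B$. By
\eqref{eq:cor2} we may assume that $D\le L^{10}$. Take $\eta=L^{-30}$ in
\eqref{eq:major}. For primes with $U\le N/p<2U$ we now have
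$\Delta(\mathcal P)\ll_AN$. By \eqref{eq:CS} and
Proposition~\ref{prop:crude}, the primes $p>N/X$ contribute to
\eqref{eq:log} an amount
\[
 \ll_AN(1+D^{-1/10}\log L)=O(N)+o(NL/\sqrt D),
\]
as one sees by separating $D\ge\sqrt L$ from $D<\sqrt L$.

Fix a small $\eps>0$. Let $\omega$ be a continuously differentiable
function with $\omega\ge\eps$ and $|\omega'|\le\omega$, and put
\[
 \Omega_1=\sum_{Y<p\le N}|f(p)|^2\frac{\log p}p\,\omega(L-\log p),\qquad
 \Omega_2=\int_0^L\frac{\|\Pi\HH F(t)\|^2}{e^t\omega(t)}\,dt.
\]
By Cauchy-Schwarz, the remaining primes contribute at most
\[
 N\Omega_1^{1/2}\Big(\sum_{Y<p\le N/X}\frac{\log p}p\,
 \frac{|G_p|^2}{(N/p)^2\omega(L-\log p)}\Big)^{1/2}.
\]
For these primes, \eqref{eq:freeze} gives
$G_p=S_g(x,p\alpha)+O_A(x\sqrt\eta)$ whenever $p\in I(x)$. Average over $x$
as in Lemma~\ref{lem:freeze} and apply \eqref{eq:Qmajor}. The last factor is
then at most $(1+o(1))(\Omega_2/\varphi(r))^{1/2}+O_A(\sqrt{\eta L/\eps})$.
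Provided that $\Omega_1\ll_AL$, we conclude that
\begin{equation}\label{eq:weighted}
 |S_f(N,\alpha)|\le(1+o(1))\frac NL
 \Big(\frac{\Omega_1\Omega_2}{\varphi(r)}\Big)^{1/2}
 +o\Big(\frac N{\sqrt D}\Big)+O_A\Big(\frac NL\Big).
\end{equation}

\emph{The class $\FA$.} Put $\zeta=\eps^3$ and
\[
 k(v)=\frac\zeta2e^{-\zeta|v|},\qquad
 b(t)=\|F(t)\|^2e^{-t}\ind_{[0,L]}(t),\qquad\omega=\eps+k*b.
\]
Then $|\omega'|\le\zeta\omega$, and $\omega-\zeta^{-2}\omega''=\eps+b$
almost everywhere. Since $\omega''/\omega\ge(\omega'/\omega)'$,
\begin{equation}\label{eq:bomega}
 \int_0^L\frac b\omega\le L-\zeta^{-2}\int_0^L\frac{\omega''}\omega
 \le L+\frac2\zeta.
\end{equation}
By \eqref{eq:Fnorm},
$\omega(t)\le\eps+(1+o(1))\sum_{m\le N}|f(m)|^2k(t-\log m)/m$. Insert this
in $\Omega_1$ and put $n=pm$. The terms with $p\mid m$ contribute
$O_A(L^2/Y)$, so
\[
 \Omega_1\le O_A(\eps L)
 +(1+o(1))\sum_{n\ge1}\frac{|f(n)|^2}n(\log n)\,k(L-\log n).
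\]
The weight multiplying $|f(n)|^2$ is at most the value at $u=n$ of the
decreasing function $u^{-1}(L+|L-\log u|)k(L-\log u)$. By partial
summation, the sum is at most $A^2\int_\R(L+|v|)k(v)\,dv=A^2(L+1/\zeta)$.
Hence $\Omega_1\le(A^2+O_A(\eps))L$.

To bound $\Omega_2$, discard $\Pi$ and cut $[0,L]$ into $O(\eps^2L)$
intervals of length at most $\eps^{-2}$. On such an interval $I$, with left
endpoint $u$, the weight $\omega$ varies by a factor $1+O(\eps)$, and
$\HH F=\HH(F\ind_I)+\HH(F\ind_{(-\infty,u)})$. By \eqref{eq:planch}, the
integrals over $I$ corresponding to these two terms are at most
\[
 (1+O(\eps))\Psi^2\int_I\frac b\omega
 \qquad\text{and}\qquad
 O\Big(\frac{e^{-u}V(u)}{\eps B}\Big)=O_A\Big(\frac{\Psi^2}\eps\Big).
\]
Summing over $I$, and using \eqref{eq:bomega} and Minkowski's inequality,
we get $\Omega_2\le(1+O_A(\sqrt\eps))\Psi^2L$. As $\eps$ is arbitrary,
\eqref{eq:weighted} gives the upper bound in \eqref{eq:FA}.

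\emph{The class $\mathcal B$.} Take $\omega=1$, so that
$\Omega_1\le(1+o(1))L$. By \eqref{eq:weighted} and \eqref{eq:planch}, it
suffices to prove that
\begin{equation}\label{eq:PiF}
 \int_0^L\|\Pi F(t)\|^2e^{-t}\,dt\le(c(r)^2+o(1))\frac{\varphi(r)}rL.
\end{equation}
By \eqref{eq:rankin}, $\sum_{m\le N}|g(m)-f(m)|^2/m\ll1$. In view of
\eqref{eq:Fnorm}, we may therefore form $F$ with $f$ in place of $g$. The
range $t\le2\sqrt L$ contributes $O(\sqrt L)$, which is negligible because
$\varphi(r)/r\gg1/\log L$. For characters $\chi$ modulo $r$, put
\[
 \Gamma(\chi,d)=\sum_{j\bmod r}\overline{\chi(j)}\e(jd/r),\qquad
 a_\chi(s)=\frac{e^{-s}}\eta\sum_{s-\eta<\log n\le s}f(n)\chi(n).
\]
Write $m=dn$, where $(n,r)=1$ and $d\mid r^\infty$, meaning that every prime
factor of $d$ divides $r$. For $t>2\sqrt L$, orthogonality gives
\begin{equation}\label{eq:chars}
 \|\Pi F(t)\|^2e^{-t}=\frac1{\varphi(r)}\sum_\chi
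 \Big|\sum_{d\mid r^\infty}\frac{f(d)\Gamma(\chi,d)}d\,a_\chi(t-\log d)\Big|^2.
\end{equation}
We use the bound
\begin{equation}\label{eq:gauss}
 \sum_{d\mid r^\infty}\frac{|\Gamma(\chi,d)|}d
 \le\prod_{p^k\Vert r}\max\{p^{k/2},2\}=c(r)\sqrt r,
\end{equation}
which rests on the same local computation as in \cite{Gou,R2}. The sum
factors over $p^k\Vert r$. If the local conductor is $p^j$ with $j\ge1$, the
local Gauss sum vanishes unless $p^{k-j}\Vert d$, and then has modulus
$p^{k-j/2}$; see \cite[Chapter~9]{MVbook}. The factor is thus $p^{j/2}$. If
the local character is principal, we have a Ramanujan sum, and the factor
is $1+\varphi(p^k)\sum_{i\ge k}p^{-i}=2$.

The terms with $d>Z$ in \eqref{eq:chars} are negligible, since
$|a_\chi|\le1/\eta$, $|\Gamma|\le r$ and
$\sum_{d\mid r^\infty,\,d>Z}1/d\le r^2Z^{-1/2}$. To the others apply
Minkowski's inequality in $t$, separately for each $\chi$. By
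\eqref{eq:gauss}, the resulting integral over $[2\sqrt L,L]$ is at most
\[
 \frac{c(r)^2r}{\varphi(r)}\int_{\sqrt L}^L\sum_\chi|a_\chi(s)|^2\,ds.
\]
By orthogonality and $|f|\le1$, the integrand is at most
$(1+o(1))(\varphi(r)/r)^2$. This proves \eqref{eq:PiF}.
\end{proof}

\subsection{Effective dependence of the constants}

The proofs of Theorem~\ref{thm:eff} and Corollary~\ref{cor} use only parts
(i) and (ii) of Proposition~\ref{prop:inputs}, and $C_0$ enters only through
$C_0\ll1$. Their constants are therefore computable. The terms $o(1)$ in
Theorems~\ref{thm:main} and~\ref{thm:classes} rely on Siegel-Walfisz, and we
claim no effective rate for them.

\section{Sharpness}\label{sec:sharp}

Let $\psi$ have period $r$, with $|\psi|\le1$, and put
$\widetilde\psi(b)=r^{-1}\sum_{j\bmod r}\psi(j)\e(bj/r)$. Suppose that
$D\le L^3$, $\re z\ge0$, $|z|\le L^5$ and $\sqrt N\le x\le N$. Then
\begin{equation}\label{eq:sum}
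 \sum_{n\le x}\psi(n)(n/x)^{z-1/2}\e(bn/r+\xi n/x)
 =x\,\widetilde\psi(b)M(z)+O(x^{2/3}).
\end{equation}
To see this, compare the sum over each residue class with an integral. The
function $(u/x)^{z-1/2}\e(\xi u/x)$ has supremum and total variation
$\ll\sqrt x\,L^5$ on $[1,x]$, and its integral over $[0,1]$ is $O(\sqrt x)$.

We shall twice use the following function $\psi_0$. If
$r\not\equiv2\pmod4$, let $r_0=r$ and let $\psi_0$ be a primitive character
modulo $r$. Otherwise let $r_0=r/2$ and $\psi_0(n)=(-1)^{n-1}\chi(n)$, with
$\chi$ primitive modulo $r_0$. Then $\psi_0$ is multiplicative, $|\psi_0|^2$
has mean $\nu=\varphi(r_0)/r_0$, and
\begin{equation}\label{eq:psi0}
 |\widetilde\psi_0(a)|^2=\frac1{r_0}=\frac\nu{\varphi(r)}.
\end{equation}
For $(d,r)=1$ we have $\psi_0(dm)=\psi_0(d)\psi_0(m)$ for all $m$, and hence
$\psi_0(d)\widetilde\psi_0(ad)=\widetilde\psi_0(a)$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
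First let $f(p)=y\e(-p\alpha)$ for $\sqrt N<p\le N$, and let $f$ vanish at
all other prime powers. As $y\to\infty$, the ratio in \eqref{eq:main} tends
to the number of these primes, which is $(1+o(1))N/L$. This suffices if
$D>L^3$ or $r>L^{3/2}$, since then $\Phi/\varphi(r)=o(1/L)$.

Otherwise let $z$ attain $\Phi$, put $\sigma=\re z\asymp\sqrt B$, and let
$f_0(n)=\psi_0(n)n^{z-1/2}$. By \eqref{eq:sum}, \eqref{eq:psi0} and
comparison with an integral,
\[
 |S_{f_0}(N,\alpha)|^2\sim\frac\nu{\varphi(r)}|M(z)|^2N^{2\sigma+1},\qquad
 E_{f_0}(N)\sim\frac{\nu N^{2\sigma}}{2\sigma}.
\]
The ratio is $(1+o(1))N\Phi/\varphi(r)$, which suffices if $D<\sqrt L$.

If $D\ge\sqrt L$, we also adjust the largest primes, as in
\cite[Section~7]{MV}. Fix an integer $k\ge2$. Let $S_1$ and $E_1$ be the
parts of $S_{f_0}(N,\alpha)$ and $E_{f_0}(N)$ with $P^+(n)\le N/k$.
Brun-Titchmarsh on intervals of length $N/(m\sqrt B)$ gives
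\[
 |S_{f_0}(N,\alpha)-S_1|
 \le\sum_{m<k}\ \sum_{N/k<p\le N/m}(pm)^{\sigma-1/2}
 \ll_k\frac{N^{\sigma+1/2}}{L\sqrt B}.
\]
Since $|S_{f_0}(N,\alpha)|\asymp N^{\sigma+1/2}/\sqrt{rB}$ and
$r\le L^{3/2}$, we have $|S_1|^2/E_1\ge(1-o(1))N\Phi/\varphi(r)$. Let $f$
agree with $f_0$ at all prime powers, except that
\[
 f(p)=\frac{E_1}{\overline{S_1}}\cdot
 \frac{\overline{S_{f_0}(N/p,p\alpha)}}{E_{f_0}(N/p)}\qquad(N/k<p\le N).
\]
Put $\Theta=\sum_{N/k<p\le N}|S_{f_0}(N/p,p\alpha)|^2/E_{f_0}(N/p)$. Then
\[
 S_f(N,\alpha)=S_1+\frac{E_1\Theta}{\overline{S_1}},\qquad
 E_f(N)=E_1+\frac{E_1^2\Theta}{|S_1|^2},\qquad
 \frac{|S_f(N,\alpha)|^2}{E_f(N)}=\frac{|S_1|^2}{E_1}+\Theta.
\]
Lemma~\ref{lem:top} gives $\Theta=(1-1/k+o(1))N/L$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:classes}]
If $D>L^3$, the main terms are $O_A(N/L)$ and there is nothing to prove.
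Let $D\le L^3$, and let $z=1/2+i\tau$ attain $\Psi$.

For \eqref{eq:B}, let $r_1$ be the product of the primes $p\le3$ with
$p\Vert r$. Take a primitive character $\chi$ modulo $r/r_1$, and put
$\psi(n)=\chi(n)\prod_{p\mid r_1}(1-2\cdot\ind_{p\mid n})$. The Chinese
remainder theorem gives
$|\widetilde\psi(a)|=(r/r_1)^{-1/2}\prod_{p\mid r_1}(2/p)=c(r)/\sqrt r$.
The function $\psi(n)n^{i\tau}$ lies in $\mathcal B$, and \eqref{eq:sum}
gives the required bound.

For \eqref{eq:FA} we adapt the construction in \cite[Theorem~1.4]{R2}. Fix
$1<A_1<A$, define $\theta>0$ by
\[
 \nu\prod_{Y<p\le Z}\Big(1+\frac{2\theta+\theta^2}p\Big)=A_1^2,
\]
and put
\[
 f(n)=\psi_0(n)n^{i\tau}h(n),\qquad
 h(n)=\prod_{p\mid n,\ Y<p\le Z}(1+\theta).
\]
Since $\sum_{Y<p\le Z}1/p\sim\frac16\log L$ and $1/\nu\ll\log L$, we have
$\theta\ll_A\log\log L/\log L$. Write $h(n)=\sum_{d\mid n}h_1(d)$ and
$h(n)^2=\sum_{d\mid n}h_2(d)$. The functions $h_1,h_2$ take values in
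$[0,1]$ and are supported on squarefree products of primes in $(Y,Z]$. As
$\theta^2\log L\to0$,
\[
 \sum_d\frac{h_2(d)}d=\frac{A_1^2}\nu,\qquad
 \sum_d\frac{h_1(d)}d\sim\frac{A_1}{\sqrt\nu}.
\]

We check that $f\in\FA$ for large $N$. Clearly $|f(p)|\le1+\theta\le A$, and
$E_f(x)\le x$ for $x\le Y$. For $x>Y$,
Proposition~\ref{prop:inputs}(iii) gives
\begin{align*}
 E_f(x)=\sum_{d\le x}h_2(d)\sum_{m\le x/d}|\psi_0(m)|^2
 &\le A_1^2x+\sum_{d\le x}h_2(d)\min\{r,x/d\}\\
 &\le A_1^2x+O\Big(r+\frac{x\log(2r)}{\log Y}\Big)\le A^2x.
\end{align*}

Finally,
\[
 S_f(N,\alpha)=\sum_{d\le N}h_1(d)\psi_0(d)d^{i\tau}
 \sum_{m\le N/d}\psi_0(m)m^{i\tau}\e(dm\alpha).
\]
By \eqref{eq:sum}, a term with $d\le\sqrt N$ equals
$(h_1(d)/d)N^{1+i\tau}\big(\widetilde\psi_0(a)M(z)+O(N^{-1/6})\big)$. Larger
$d$ are negligible, because Rankin's method with exponent $1/\log Z$ gives
\[
 \sum_{d>\sqrt N}\frac{h_1(d)}d\le e^{-\sqrt L/2}\prod_{p\le Z}\Big(1+\frac ep\Big).
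\]
By \eqref{eq:psi0}, $|S_f(N,\alpha)|\sim A_1N\Psi/\sqrt{\varphi(r)}$. Now
let $A_1\to A$.
\end{proof}

The last example shows that the second term in Corollary~\ref{cor} has the
right order. For the first term, let $1\le K\le\sqrt L$. Take
$f(p)=\frac12K\e(-p\alpha)$ for $N/2<p\le N$, and $f=0$ at all other prime
powers. For large $N$ the hypotheses of \eqref{eq:cor2} hold with $A=1$,
and $|S_f(N,\alpha)|\gg KN/L$. The choice $K=\sqrt L$ gives the first term
of \eqref{eq:cor1}.

\section{Conclusion and future work}

Theorem~\ref{thm:main} determines asymptotically, at every phase, how well
a multiplicative function can correlate with $\e(n\alpha)$.
Theorem~\ref{thm:eff} shows that the pointwise bound at primes in
\eqref{eq:robles} is needed only on average, and only to control integers
with a prime factor close to $N$.

Some questions about the restricted classes remain. We have not evaluated
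the terms of order $N/L$ in Theorem~\ref{thm:classes}, so \eqref{eq:FA} is
an asymptotic formula only when $\varphi(r)B=o(L^2)$, and \eqref{eq:B} only
when $rB=o(L^2)$. The upper bound in \eqref{eq:FA} also holds for $A=1$, but
our example needs $A>1$. The extremal size in $\mathcal F_1$, a case also
left open in \cite{R2}, is not determined here.

\end{document}
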